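\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\wind}{wind}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Hofer Energy of Link Preserving Diffeomorphisms via Disc Pushing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morabito and Trifa bounded the Hofer norm of a Hamiltonian diffeomorphism preserving a premonotone link from below by explicit homomorphisms of its braid. We give a short proof of their theorem, which also doubles the bound. A double cover removes the need for a new Floer theory. The formal properties of link spectral invariants then reduce the estimate to one computation, for the rotation of an annulus.
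\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Sigma=\Sigma_{g,p}$ be a compact connected surface of genus $g\geq 0$ with boundary circles $\zeta_1,\dots,\zeta_p$, $p\geq 1$, and let $\omega$ be an area form of total area $1$. A Hamiltonian $H:[0,1]\times\Sigma\to\R$, always compactly supported in the interior, generates a flow $\phi_H^t$ through $\omega(X_{H_t},\cdot)=-dH_t$. The maps $\phi^1_H$ form the group $\Ham_c(\Sigma)$, whose Hofer norm and distance are
\[
\norm{\varphi}:=\inf_{\phi^1_H=\varphi}\int_0^1(\max H_t-\min H_t)\,dt,
\qquad d_H(\varphi,\psi):=\norm{\varphi\psi^{-1}}.
\]

How much energy does it take to braid a collection of large discs? Answering a question of Le Roux, Khanevsky \cite{Kha} showed that the energy needed to carry a non-displaceable disc around an annulus grows linearly with the number of turns. Morabito \cite{Mor} treated several discs inside a disc, and Morabito and Trifa \cite{MT} treated surfaces of arbitrary genus. Our purpose is to give a simpler proof of this last result.

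\subsection{Braid groups of surfaces with boundary}

The braid group $\mathcal B_{k,g,p}$ is the fundamental group of the space of $k$-element subsets of the interior of $\Sigma$, based at $\{P_1,\dots,P_k\}$. We name its generators as in \cite{Bel,MT}. The half-twist $\sigma_j$ exchanges $P_j$ and $P_{j+1}$ clockwise. The braids $a_i$ and $b_i$ carry $P_1$ along the two standard loops of the $i$-th handle, and $z_l$ carries it around $\zeta_l$. We shall not need the relations between them.

\subsection{The main result}

\begin{defn}[\cite{MT}]
A union $\underline L=L_1\cup\dots\cup L_{k+g}$ of disjoint circles in the interior of $\Sigma$ is a premonotone link if $L_1,\dots,L_k$ bound disjoint discs $B_1,\dots,B_k$ of the same area $\lambda\in(\frac1{k+1},\frac1k)$, the other $g$ circles are non-contractible, and the rest of $\Sigma\setminus\underline L$ is a connected surface $B_{k+1}$ of genus zero.
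\end{defn}

Fix such a link, with $k\geq1$, and take $P_i\in L_i$. We assume $k+2g\geq 2$, as formula (\ref{eq:values}) below requires. The generators are placed as in \cite{MT}: the $\sigma_j$ and $z_l$ avoid the non-contractible circles, $a_i$ is parallel to $L_{k+i}$, and $b_i$ crosses it once. Thus $a_i$ and $b_i^{-1}a_ib_i$ carry $P_1$ along one side and along the other side of $L_{k+i}$.

Let $\Ham_{\underline L}(\Sigma)$ be the group of those $\varphi\in\Ham_c(\Sigma)$ with $\varphi(\underline L)=\underline L$. Follow the points $P_i$ along an isotopy from the identity to $\varphi$, and close up their trajectories inside $\underline L$. This gives the braid type homomorphism
\[
b:\Ham_{\underline L}(\Sigma)\to\mathcal B_{k,g,p},
\]
whose image is denoted by $\mathcal B_{\underline L}$. Finally, set
\[
\delta:=(k+1)\lambda-1>0,\qquad
V:=\{(s_1,\dots,s_p)\in\R_{\geq0}^p \mid s_1+\dots+s_p\leq\delta\}.
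\]

\begin{thm}\label{thm:main}
There are homomorphisms $\mathfrak f_{(v_1,v_2)}:\mathcal B_{\underline L}\to\R$, indexed by $(v_1,v_2)\in V^2$, such that for all $\varphi,\psi\in\Ham_{\underline L}(\Sigma)$
\begin{equation}\label{eq:main}
d_H(\varphi,\psi)\geq\abs{\mathfrak f_{(v_1,v_2)}(b(\varphi\psi^{-1}))}.
\end{equation}
Hence $\norm\varphi\geq\mathfrak f(b(\varphi))$, where $\mathfrak f:=\max_{V^2}\abs{\mathfrak f_{(v_1,v_2)}}$. Moreover,
\begin{equation}\label{eq:values}
\mathfrak f(\sigma_j)=\frac12\mathfrak f(a_i)=\frac12\mathfrak f(b_i^{-1}a_ib_i)
=\frac1{2(k+g)}\,\frac{(k+1)\lambda-1}{k+2g-1}.
\end{equation}
\end{thm}

The main theorem of \cite{MT} is this statement with a factor $\frac12$ in front of the lower bounds.

As in \cite{MT}, we close up $\Sigma$ with discs of areas $s_1,\dots,s_p$ and compare the spectral invariants given by two choices of areas. This idea is already in \cite{Kha,Mor}. The proof in \cite{MT} then has two substantial parts, and we replace both.

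\begin{itemize}
\item The link spectral invariants of Cristofaro-Gardiner, Humili\`ere, Mak, Seyfaddini and Smith \cite{CGHMSS} require complementary regions with planar closures, which fails when $g\geq1$. Morabito and Trifa therefore extend the Floer theory, by a new monotonicity theorem and the K\"unneth formula of \cite{MakT}. We observe that the link satisfies the original hypotheses once it is lifted to a double cover.

\item To compare two invariants, they identify the two Floer complexes compatibly with the PSS maps, and then study the shift of the action filtration. We never use a complex. For the map pushing one disc around a hole, Lagrangian control confines the invariant to an interval containing a single point of the action spectrum. Subadditivity then determines the invariant on all products of such maps.
\end{itemize}

The only Floer-theoretic input is Theorem \ref{thm:input}, a list of general properties from \cite{CGHMSS}, on which \cite{MT} also builds. Everything else we quote is classical topology of surfaces and of their symplectomorphism groups. No result of \cite{MT,Mor,MakT} is used.

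\begin{rem}
Several ingredients have precedents. Khanevsky \cite{Kha} splits the stabiliser of a disc in an annulus into powers of a rotation and a remainder, which he analyses by mapping classes and flux. Section \ref{sec:braids} follows this pattern, and along the way reproves the description of $\mathcal B_{\underline L}$ from \cite{MT}. Covering spaces have long been used in Hofer geometry, see \cite{LM}. The disc in Lemma \ref{lem:annulus} is the usual one associated with an annular domain in Heegaard Floer theory \cite{OS,CGHMSS}.
\end{rem}

\begin{rem}
Arguments with Floer strips detect more of a braid than homomorphisms to $\R$ do. Examples are Chen's stability theorem \cite{Chen}, its adaptation to higher genus in \cite{MT}, and the recent work of Polterovich and Shelukhin on the sphere \cite{PS}. We do not revisit those results.
\end{rem}

\subsection{Structure of the paper}

Section \ref{sec:spectral} states what we need from \cite{CGHMSS} and introduces the double cover. Section \ref{sec:braids} describes the kernel and the image of $b$. Section \ref{sec:proof} contains the computation on an annulus and deduces Theorem \ref{thm:main}.

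\section{Link spectral invariants and a double cover}\label{sec:spectral}

\subsection{The invariants}

Let $(S,\omega)$ be a closed connected surface, let $\underline K=K_1\cup\dots\cup K_N$ be a union of disjoint circles, and let $\eta\geq0$. The link $\underline K$ is \emph{$\eta$-monotone with constant $\lambda$} if the closure $B$ of every component of $S\setminus\underline K$ is planar and satisfies
\[
\Area(B)+2\eta\,(\#\pi_0(\partial B)-1)=\lambda .
\]

In the symmetric product $\Sym^N(S)$, let $\Delta$ be the complex hypersurface of tuples with a repeated point, and let $T$ be the torus of tuples with one point on each $K_i$. For a disc $u$ in $\Sym^N(S)$ whose boundary misses $\Delta$, put
\[
\omega_\eta(u):=\omega(u)+\eta\;u\cdot\Delta,
\]
where $\omega(u)$ is the total signed area swept out in $S$ by the $N$ points.

A \emph{chord} of a Hamiltonian $H$ on $S$ is a path $y(t)=[\phi_H^t(x_1),\dots,\phi_H^t(x_N)]$ with $y(0),y(1)\in T$. A \emph{capping} of $y$ is a disc $u$ whose oriented boundary is $y$ followed by a path in $T$. The \emph{action} of the capped chord is
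\[
\mathcal A_H(y,u):=\sum_{i=1}^N\int_0^1H_t(\phi^t_H(x_i))\,dt-\omega_\eta(u).
\]
We write $(H\#H')_t=H_t+H'_t\circ(\phi_H^t)^{-1}$, which generates $\phi^t_H\phi^t_{H'}$.

\begin{thm}[{\cite[Theorem 1.13 and Lemma 4.21]{CGHMSS}}]\label{thm:input}
If $\underline K$ is $\eta$-monotone with constant $\lambda$, there is a function $c_{\underline K}:C^\infty([0,1]\times S)\to\R$ with the following properties.
\begin{itemize}
\item (Lagrangian control)
$\displaystyle\sum_i\int_0^1\min_{K_i}H_t\,dt\leq Nc_{\underline K}(H)\leq\sum_i\int_0^1\max_{K_i}H_t\,dt$.
\item (Subadditivity) $c_{\underline K}(H\#H')\leq c_{\underline K}(H)+c_{\underline K}(H')$.
\item (Invariance) $c_{\underline K}(H)$ depends only on $\int_0^1\int_SH_t\,\omega\,dt$ and on the homotopy class, with fixed endpoints, of the path $(\phi_H^t)$ in $\Ham(S)$.
\item (Spectrality) $Nc_{\underline K}(H)$ is the action of a capped chord of $H$.
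\end{itemize}
Moreover, the actions of two cappings of one chord differ by an element of $\lambda\Z$.
\end{thm}

Invariance combines the homotopy invariance and shift properties of \cite{CGHMSS}. The last assertion comes from their Lemma 4.21: on discs with boundary in $T$, $\omega_\eta$ is $\frac\lambda2$ times the Maslov index, which is even because $T$ is orientable. Their sign convention for $X_H$ is opposite to ours, so we apply their results to $(S,-\omega)$. The action is written out in our convention in \cite[Section 3.2]{PS}.

\subsection{The double cover}

For $v=(s_1,\dots,s_p)\in V$, define $\eta_v\geq0$ by
\begin{equation}\label{eq:eta}
2\eta_v(k+2g-1)+s_1+\dots+s_p=\delta .
\end{equation}
Suppose that all the $s_j$ are positive. Glue a disc of area $s_j$ to each $\zeta_j$ to obtain a closed surface $\Sigma_v$. Since $\Area(B_{k+1})=1-k\lambda=\lambda-\delta$, the union $R$ of $B_{k+1}$ and the new discs satisfies
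\begin{equation}\label{eq:mono}
\Area(R)+2\eta_v(k+2g-1)=\lambda .
\end{equation}

If $g=0$, let $\pi:S\to\Sigma_v$ be the identity. If $g\geq1$, cut two copies of $\Sigma_v$ along $L_{k+1},\dots,L_{k+g}$, and glue the left side of each cut in either copy to its right side in the other copy. This gives a connected double cover $\pi:S\to\Sigma_v$. In both cases let $d$ be the degree of $\pi$, and equip $S$ with $\pi^*\omega$.

Every $L_i$ has $d$ lifts, so $\underline K:=\pi^{-1}(\underline L)$ has $N=d(k+g)$ components. Its complement consists of $dk$ discs of area $\lambda$ and $d$ copies of $R$. No component of $\underline K$ has the same region on both sides. The closure of each copy of $R$ is therefore a planar surface with $k+2g$ boundary circles. By (\ref{eq:mono}), $\underline K$ is $\eta_v$-monotone with constant $\lambda$.

For $\varphi=\phi^1_H\in\Ham_c(\Sigma)$, extend $H$ by zero to $\Sigma_v$ and set
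\[
c_v(\varphi):=c_{\underline K}(H\circ\pi).
\]
By Invariance this does not depend on $H$. Indeed, $\int_0^1\int_\Sigma H_t\,\omega\,dt$ is the Calabi invariant of $\varphi$, the group $\Ham_c(\Sigma)$ is simply connected (see (T1) below), and homotopies of Hamiltonian paths lift to $S$. Subadditivity and Lagrangian control give
\begin{equation}\label{eq:subadd}
c_v(\varphi\psi)\leq c_v(\varphi)+c_v(\psi),\qquad c_v(\mathrm{id})=0 .
\end{equation}
Lagrangian control also places $c_v(\varphi)$ between $\int_0^1\min H_t\,dt$ and $\int_0^1\max H_t\,dt$. This interval is the same for every $v$, so
\begin{equation}\label{eq:hofer}
\abs{c_{v_1}(\varphi)-c_{v_2}(\varphi)}\leq\norm\varphi .
\end{equation}

\section{The braid type homomorphism}\label{sec:braids}

\subsection{Cutting the surface}

Let $W$ be the interior of $\Sigma$ with $L_{k+1},\dots,L_{k+g}$ removed. It is a sphere with $p+2g$ punctures, and we write $\mathcal B_k(W)$ for its braid group. We use three classical facts.

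\begin{itemize}
\item[(T1)] The group $\Diff_c(\Sigma)$ of diffeomorphisms compactly supported in the interior has weakly contractible components \cite{Smale,ES}. Thus $b(\varphi)$ can be read off any path from the identity to $\varphi$ in $\Diff_c(\Sigma)$. By Moser's theorem the compactly supported symplectomorphism group has trivial $\pi_1$ as well. So does $\Ham_c(\Sigma)$, whose $\pi_1$ injects into it \cite[Section 10.2]{MS}.

\item[(T2)] The kernel of $\pi_0\Diff_c(W)\to\pi_0\Diff_c(\Sigma)$ is generated by the classes $D_i^+(D_i^-)^{-1}$, where $D_i^\pm$ are the Dehn twists along the two sides of $L_{k+i}$ \cite[Theorem 3.18]{FM}.

\item[(T3)] The inclusion in $\Sigma$ of a connected subsurface, none of whose complementary components is a disc, is injective on braid groups \cite[Section 2]{PR}. We may therefore regard $\mathcal B_k(W)$ as a subgroup of $\mathcal B_{k,g,p}$.
\end{itemize}

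\begin{lem}\label{lem:cut}
Every $\varphi\in\Ham_{\underline L}(\Sigma)$ is joined to the identity by a path in $\Diff_c(\Sigma)$ which preserves each $L_{k+i}$. In particular, $b(\varphi)\in\mathcal B_k(W)$.
\end{lem}

\begin{proof}
The classes $[L_{k+i}]\in H_1(\Sigma)$ are linearly independent, because $W$ is connected, and $\varphi$ fixes them. So $\varphi$ preserves each $L_{k+i}$ together with its orientation and its sides. After an isotopy preserving these circles, we may assume that it is the identity near them. By (T2), a further isotopy supported in $W$ turns it into a product of powers of the $D_i^+(D_i^-)^{-1}$.

In a collar $(-1,1)\times\R/\Z$ of $L_{k+i}$, such a power has the form $(r,\theta)\mapsto(r,\theta+\rho(r))$, where $\rho$ is compactly supported and equal to an integer near $0$. Scaling $\rho$ to zero joins it to the identity and preserves $L_{k+i}$.

Along the resulting path the points $P_j$ stay in $W$, so $b(\varphi)\in\mathcal B_k(W)$ by (T1).
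\end{proof}

\subsection{The kernel}

Call $\varphi$ \emph{static} if it is the endpoint of a Hamiltonian isotopy which preserves every component of $\underline L$ at all times. Equivalently, $\varphi=\phi^1_H$ with each $H_t$ constant on each $L_i$. Static maps form a subgroup of $\ker b$.

\begin{lem}\label{lem:kernel}
Every $\varphi\in\ker b$ is static.
\end{lem}

\begin{proof}
Take the path $(\psi_t)$ from the identity to $\varphi$ given by Lemma \ref{lem:cut}. We correct it three times.

\textbf{Step 1}: \emph{the path preserves every $L_i$.}
Consider the loop $t\mapsto(\psi_t(B_1),\dots,\psi_t(B_k))$ in the space of $k$-tuples of disjoint unparametrised closed discs in $W$. Shrinking discs to points identifies the fundamental group of this space with the pure braid group of $W$. By (T3), our loop is contractible. By the isotopy extension theorem it lifts to a loop $(\gamma_t)$ in $\Diff_c(W)$, based at the identity, with $\gamma_t(B_i)=\psi_t(B_i)$. Replace $\psi_t$ by $\gamma_t^{-1}\psi_t$.

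\textbf{Step 2}: \emph{the path is also symplectic.}
The form $\psi_t^*\omega-\omega$ now has integral zero on each component of $\Sigma\setminus\underline L$. It therefore equals $d\nu_t$ for a smooth family of compactly supported $1$-forms vanishing on $T\underline L$. The forms $\nu_0,\nu_1$ are closed, so after subtracting $(1-t)\nu_0+t\nu_1$ we may assume that they are zero. For fixed $t$, Moser's vector fields, defined by
\[
\iota_{Y_s}(\omega+s\,d\nu_t)=-\nu_t,\qquad s\in[0,1],
\]
are tangent to $\underline L$. Their time-one map $\chi_t$ satisfies $\chi_t^*\psi_t^*\omega=\omega$, and $\chi_0=\chi_1=\mathrm{id}$. Replace $\psi_t$ by $\psi_t\chi_t$.

\textbf{Step 3}: \emph{removing the flux.}
Since $\omega$ is exact, the flux of a compactly supported symplectic isotopy, taken in compactly supported cohomology, depends only on its endpoint \cite[Section 10.2]{MS}. Let $X_t$ be the vector field generating $\psi_t$, and let $\xi_t$ be the time-one map of the autonomous symplectic vector field $\int_0^tX_s\,ds$. This field is tangent to $\underline L$, and $\xi_t$ has the same flux as $\psi_t$.

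The path $\xi_t^{-1}\psi_t$ thus has zero flux at every time. It is a Hamiltonian isotopy preserving every $L_i$, so $\xi_1^{-1}\varphi$ is static. As $\varphi$ has zero flux, the field $\int_0^1X_s\,ds$ is Hamiltonian, so $\xi_1$ is static too. Hence $\varphi$ is static.
\end{proof}

\subsection{The image}

The planar surface $B_{k+1}$ has $k+2g+p$ ends, which we call \emph{holes}: the circles $L_1,\dots,L_k$, the two sides of each $L_{k+i}$, and the $\zeta_j$.

Choose $i\leq k$, a hole $C\neq L_i$, and an embedded arc through $B_{k+1}$ from $P_i$ to $C$. The associated \emph{lasso around $C$} is the braid in which $P_i$ follows the arc almost to its end, goes once around $C$ keeping it on the left, and returns, while the other points stay fixed. The lassos based at $P_i$ generate the fundamental group of $W$ minus the other base points. By induction on the Fadell--Neuwirth fibrations \cite{FN}, lassos therefore generate the pure braid group of $W$.

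A lasso is realised as follows. A closed regular neighbourhood of the union of $C$, the arc and $\overline{B_i}$, taken on the given side of $C$, is an annulus $Z$. It has $C$ as a boundary circle, contains $\overline{B_i}$ in its interior, and $Z\setminus C$ meets $\underline L$ only in $L_i$. Its area $A$ satisfies
\begin{equation}\label{eq:area}
A<\Area(B_i)+\Area(B_{k+1})=2\lambda-\delta .
\end{equation}
Choose coordinates $Z=[0,A]\times\R/\Z$ with $\omega=dr\wedge d\theta$ and $C=\{r=0\}$. Let $H=h(r)$, extended by zero, where $h$ is compactly supported in $(0,A)$ and $h(r)=r$ near the interval $r(\overline{B_i})$. Then $X_H=h'(r)\partial_\theta$ carries $B_i$ exactly once around $Z$, and vanishes on the other components of $\underline L$. So $\phi_H^1$ lies in $\Ham_{\underline L}(\Sigma)$, and its braid is the lasso. We call $\phi^1_H$ a \emph{push around $C$}.

\begin{lem}\label{lem:generate}
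If $\varphi\in\Ham_{\underline L}(\Sigma)$ has a pure braid, then it lies in the group generated by pushes and static maps. Moreover, $\mathcal B_{\underline L}=\mathcal B_k(W)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:cut}, a pure $b(\varphi)$ is a word in lassos. The same word in pushes differs from $\varphi$ by an element of $\ker b$, which is static by Lemma \ref{lem:kernel}.

For the second claim it remains to realise $\sigma_j$. Take a smooth half-twist exchanging $B_j$ and $B_{j+1}$, supported in a disc of $W$ which misses the rest of the link. The two discs have equal areas, so Moser's argument from Step 2, applied inside this disc, makes the half-twist area-preserving. A compactly supported area-preserving diffeomorphism of a disc is Hamiltonian.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{The rotation of an annulus}

\begin{lem}\label{lem:annulus}
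Let $\underline K\subset S$ be as in Theorem \ref{thm:input}. Let $Z=[0,A]\times\R/\Z\subset S$ be an annulus with $\omega=dr\wedge d\theta$, whose interior contains $K_1$ and meets no other component of $\underline K$. Suppose that one of the following holds for $C=\{r=0\}$:
\begin{itemize}
\item[i)] $C$ bounds a closed disc of area $w$, disjoint from $\underline K$ and from the interior of $Z$;
\item[ii)] $C=K_2$, in which case we set $w:=2\eta$.
\end{itemize}
Let $H=h(r)$, where $h$ is compactly supported in $(0,A)$ and $h(r)=r$ near $r(K_1)$. If $A+w\leq2\lambda$, then
\[
Nc_{\underline K}(H)=-Nc_{\underline K}(-H)=\lambda-w .
\]
\end{lem}

\begin{proof}
Let $y$ be any chord of $H$, starting at $[x_1,\dots,x_N]$ with $x_i\in K_i$, and put $r_0=r(x_1)$. The point $x_1$ goes once around the circle $\{r=r_0\}$ and the others do not move. The Hamiltonian term of the action is $r_0$. We claim that $y$ has a capping $u$ with $\omega_\eta(u)=r_0+w$.

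In case \textit{i)}, the circle $\{r=r_0\}$ bounds a disc of area $r_0+w$ containing none of $x_2,\dots,x_N$. Let the first point range over this disc.

In case \textit{ii)}, identify $\{0\leq r\leq r_0\}$ with $\{\frac12\leq\abs z\leq2\}\subset\C$, preserving orientation and sending $C$ to the inner circle. The function $q=z+1/z$ maps this annulus onto a filled ellipse, on which we define
\[
u(q):=[z,1/z,x_3,\dots,x_N].
\]
Together the two moving points sweep out the annulus once, so $\omega(u)=r_0$. They never meet $x_3,\dots,x_N$, and their discriminant $(z-1/z)^2=q^2-4$ has two simple zeros inside the ellipse. So $u\cdot\Delta=2$ and $\omega_\eta(u)=r_0+2\eta$. Along the boundary, one point runs forwards around $\{r=r_0\}$ while the other runs backwards around $K_2$. Letting them run one after the other, from $x_1$ and $x_2$, is a homotopy which sweeps no area and misses $\Delta$. It turns the boundary into $y$ followed by a loop in $T$. This proves the claim.

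It follows that every capped chord of $H$ has action in $-w+\lambda\Z$. Reversing chords and cappings shows that the actions for $-H$ lie in $w+\lambda\Z$. Let $m$ be either of the numbers $Nc_{\underline K}(H)$ and $-Nc_{\underline K}(-H)$. Spectrality gives $m+w\in\lambda\Z$. On the other hand, $H$ takes values in $(0,A)$ on $K_1$ and vanishes on the other components, so Lagrangian control gives $0<m<A$. Thus $0<m+w<2\lambda$, and $m+w=\lambda$.
\end{proof}

For $v\in V$, give each hole $C$ the weight
\[
w_v(C):=\begin{cases}s_j&\text{if }C=\zeta_j,\\ 2\eta_v&\text{otherwise.}\end{cases}
\]
Equation (\ref{eq:eta}) says that, for each $i\leq k$, the weights of the holes other than $L_i$ add up to $\delta$. In particular each of them is at most $\delta$.

\begin{cor}\label{cor:push}
If $v\in V$ has positive entries and $\tau$ is a push around $C$, then
\[
c_v(\tau)=-c_v(\tau^{-1})=\frac{\lambda-w_v(C)}{k+g}.
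\]
\end{cor}

\begin{proof}
The annulus of the push does not cross any $L_{k+i}$, so it has $d$ disjoint lifts to $S$. By (\ref{eq:area}), each lift satisfies the hypotheses of Lemma \ref{lem:annulus} with $w=w_v(C)\leq\delta$. The lifted Hamiltonian is a sum of $d$ Hamiltonians as in that lemma, and since their supports are disjoint the sum is also their $\#$-product. As $N=d(k+g)$, Subadditivity gives
\[
c_v(\tau^{\pm1})\leq\pm\frac{\lambda-w_v(C)}{k+g}.
\]
Both are equalities, because $c_v(\tau)+c_v(\tau^{-1})\geq0$ by (\ref{eq:subadd}).
\end{proof}

\subsection{Construction of the homomorphisms}

Identify $W$, preserving orientation, with the complement of $p+2g-1$ points in $\C$, so that $\zeta_p$ is at infinity. Write $q_C$ for the point corresponding to an end $C\neq\zeta_p$ of $W$. For a braid $\beta\in\mathcal B_{\underline L}=\mathcal B_k(W)$, represented by a loop $\{x_1(t),\dots,x_k(t)\}$, set
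\[
\ell_v(\beta):=\eta_v\wind\Bigl(\prod_{i<j}(x_i-x_j)^2\Bigr)
+\sum_{C}w_v(C)\wind\Bigl(\prod_i(x_i-q_C)\Bigr).
\]
The sum runs over these ends, and $\wind$ is the winding number of a loop in $\C^*$. Each $\ell_v$ is a homomorphism and depends affinely on $v\in V$. Define
\[
\mathfrak f_{(v_1,v_2)}:=\frac{\ell_{v_2}-\ell_{v_1}}{k+g}.
\]

On a lasso around any hole $C\neq\zeta_p$, the value of $\ell_v$ is $w_v(C)$. In a lasso around $\zeta_p$, the moving point winds $-1$ times around every $q_C$ and every other base point, so by (\ref{eq:eta}) the value is $w_v(\zeta_p)-\delta$. In all cases
\begin{equation}\label{eq:lasso}
\mathfrak f_{(v_1,v_2)}(\text{lasso around }C)=\frac{w_{v_2}(C)-w_{v_1}(C)}{k+g}.
\end{equation}

Up to inversion, $a_i$ and $b_i^{-1}a_ib_i$ are lassos around the two sides of $L_{k+i}$. Also $\ell_v(\sigma_j)=-\eta_v$. Hence
\[
\abs{\mathfrak f_{(v_1,v_2)}(\sigma_j)}
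=\tfrac12\abs{\mathfrak f_{(v_1,v_2)}(a_i)}
=\tfrac12\abs{\mathfrak f_{(v_1,v_2)}(b_i^{-1}a_ib_i)}
=\frac{\abs{\eta_{v_2}-\eta_{v_1}}}{k+g}.
\]
As $v$ ranges over $V$, the number $\eta_v$ ranges over $\bigl[0,\frac{\delta}{2(k+2g-1)}\bigr]$. This proves (\ref{eq:values}).

\subsection{The Hofer estimate}

It remains to prove (\ref{eq:main}). By continuity of $\ell_v$ in $v$, we may assume that $v_1$ and $v_2$ have positive entries.

If $c_v(\psi^{-1})=-c_v(\psi)$, then (\ref{eq:subadd}) gives, for every $\chi\in\Ham_c(\Sigma)$,
\[
c_v(\psi\chi)\leq c_v(\psi)+c_v(\chi)\leq c_v(\psi)+c_v(\psi^{-1})+c_v(\psi\chi)=c_v(\psi\chi),
\]
so that $c_v(\psi\chi)=c_v(\psi)+c_v(\chi)$. Consequently, the maps $\psi\in\Ham_{\underline L}(\Sigma)$ which satisfy
\[
c_{v_i}(\psi^{-1})=-c_{v_i}(\psi)\ \ (i=1,2)
\qquad\text{and}\qquad
c_{v_1}(\psi)-c_{v_2}(\psi)=\mathfrak f_{(v_1,v_2)}(b(\psi))
\]
form a subgroup $G$.

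By Corollary \ref{cor:push} and (\ref{eq:lasso}), $G$ contains every push. It also contains every static map $\kappa$. Indeed, $b(\kappa)$ is trivial, and if $\kappa=\phi_H^1$ with $H_t$ constant on each $L_i$, then Lagrangian control gives
\[
c_v(\kappa)=-c_v(\kappa^{-1})=\frac1{k+g}\sum_{i=1}^{k+g}\int_0^1H_t|_{L_i}\,dt,
\]
which does not depend on $v$. By Lemma \ref{lem:generate}, $G$ contains every map whose braid is pure.

Now let $\varphi\in\Ham_{\underline L}(\Sigma)$ be arbitrary, and put $n=k!$. The braid of $\varphi^n$ is pure, so (\ref{eq:hofer}) yields
\[
n\,\abs{\mathfrak f_{(v_1,v_2)}(b(\varphi))}
=\abs{c_{v_1}(\varphi^n)-c_{v_2}(\varphi^n)}
\leq\norm{\varphi^n}\leq n\norm\varphi .
\]
Applying this to $\varphi\psi^{-1}$ gives (\ref{eq:main}), and Theorem \ref{thm:main} is proved. \qed

\begin{rem}
Since $\ell_v$ is affine in $v$, the number $(k+g)\mathfrak f(\beta)$ is the difference between the largest and the smallest value of $\ell_v(\beta)$ at the $p+1$ vertices of $V$. This computes $\mathfrak f$ on every braid.
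\end{rem}

\begin{rem}
In the excluded case $k=1$, $g=0$, the proof of (\ref{eq:main}) works with $\eta_v=0$ and with $v$ restricted to the face $s_1+\dots+s_p=\delta$. For a disc making $n$ turns in an annulus it gives $\norm\varphi\geq(2\lambda-1)\abs n$. Khanevsky \cite[Theorem 1]{Kha} constructs such maps of norm less than $(2\lambda-1)\abs n+1$, so the constant is optimal in that case.
\end{rem}

\end{document}
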